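\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bF}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
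\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\title{Split Euler sequences and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space $V$ of $(1,1)$-classes on $X$ defines an extension $\cR_V$ of
$V\otimes\cO_X$ by the sheaf of differentials. We determine all pairs
$(X,V)$, with $X$ a smooth complete complex variety or a compact K\"ahler
manifold, for which $\cR_V$ is a sum of line bundles: $X$ is a flat toric
bundle over a manifold whose tangent bundle is a sum of line bundles, and
$V$ is read off from the fan of the fibre. For a normal projective variety
with arbitrary singularities, and $V$ containing the class of a big divisor,
we prove that $\cR_V$ splits exactly when $X$ is toric and
$V=\Cl X\otimes\bC$. In particular, the vanishing of $\HH^1(\cO_X)$ and
$\HH^2(\cO_X)$ can be dropped from the criterion of K\k{e}dzierski and
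Wi\'sniewski. In positive characteristic we prove their criterion assuming
only that Frobenius is injective on $\HH^2(\cO_X)$, and we show, for every
prime, that it fails without this assumption.
\end{abstract}

\section{Part I, background}

\subsection{Euler extensions}\label{SecEuler}

Until Section \ref{SecCharP} the ground field is $\bC$. By a
\emph{manifold} we mean a smooth complete variety or a connected compact
K\"ahler manifold. We let $X$ be either a manifold or a normal projective
variety, of dimension $n$. We write $U$ for its smooth locus and
$\wt X\to X$ for the functorial resolution, which is an isomorphism over
$U$ and is equivariant for the automorphisms of $X$. Put
$$H_X=\operatorname{im}\bigl(\HH^1(\wt X,\Omega_{\wt X})\lra
\HH^1(U,\Omega_U)\bigr).$$
For a manifold this is $\HH^1(X,\Omega_X)$. In general $H_X$ contains the
image of $\HH^1(X,\Omega_X)$ and the class $c_1(D)$ of every Weil divisor.

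Let $V\subseteq H_X$ be a subspace of dimension $r$ and let $W=V^*$. The
inclusion of $V$ is the class of an extension of vector bundles on $U$,
which we display together with its dual:
\begin{gather}
0\lra\Omega_U\lra\cR_V\lra V\otimes\cO_U\lra0,\label{Euler}\\
0\lra W\otimes\cO_U\lra\cE_V\stackrel{\delta}{\lra}T_U\lra0.\label{DualEuler}
\end{gather}
For $V=H_X$ we write $\cR_X$; on a manifold its dual is Jaczewski's
potential sheaf. We say that a bundle on $U$ \emph{splits} if it is a direct
sum of line bundles. For singular $X$ this means that its reflexive
extension to $X$ is a sum of sheaves of rank one, which need not be
invertible.

We have $\HH^0(U,\cO_U)=\bC$, bundles on $U$ have finite dimensional spaces
of sections, and they satisfy the Krull--Schmidt theorem, \cite{AtiyahKS}.
The connecting map of \eqref{Euler} is the inclusion of $V$, and therefore
\begin{equation}\label{NoSections}
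\text{the map }\HH^0(U,\cR_V)\lra V\text{ is zero.}
\end{equation}

\subsection{Known splitting criteria}\label{SecKnown}

Batyrev and Mel'nikov \cite{BM} found that $\cR_X$ splits on a smooth
complete toric variety. Jaczewski \cite{Jaczewski} proved the converse when
$\cR_X=\bigoplus\cO(-D_i)$, where the $D_i$ are the components of a simple
normal crossing divisor. The result closest to ours is due to
K\k{e}dzierski and Wi\'sniewski, \cite[Sect.~2.4]{KW}.

\begin{theorem}\label{KWThm}
Let $X$ be a smooth projective complex variety. Each of the following
conditions implies that $X$ is toric.
\begin{enumerate}
\item There is a lattice of divisors $\Lambda$, embedded in $H_X$ by $c_1$
and containing an ample divisor, such that
$\cR_{\Lambda\otimes\bC}\simeq\bigoplus\cO(-D_i)$ with all $D_i\in\Lambda$.
\item $\cR_X$ splits and $\HH^1(X,\cO_X)=\HH^2(X,\cO_X)=0$.
\end{enumerate}
\end{theorem}

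Their proof counts generators of the Cox ring of $\Lambda$, and for this
the summands must belong to $\Lambda$. Our argument over $\bC$ constructs a
torus action instead, as Jaczewski's does, and asks nothing of the summands.
Theorem \ref{BigThm} allows arbitrary normal singularities and any $V$
containing a big class. Theorem \ref{Classification} settles the problem on
manifolds with no hypothesis on $V$.

Achinger, Witaszek and Zdanowicz \cite[Sect.~4]{AWZ} use Theorem
\ref{KWThm} to study toric varieties in families, and note its restriction
to characteristic zero. Positive characteristic is the subject of Theorems
\ref{CharPThm} and \ref{Counterexample}. For characterizations of toric
varieties by other data we refer to \cite{BMSZ} (log pairs),
\cite{Achinger} (Frobenius direct images) and \cite{EY} (logarithmic
differentials).

The case $V=0$ is the problem of manifolds with split tangent bundle, see
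\cite{Beauville}, \cite{Druel}, \cite{BPT}, \cite{Horing}. Our
classification reduces the general case to this one. The following two
results will be needed only for Corollary \ref{SimplyConnected}. The first
is \cite[Thm.~1]{BPT} and the second is proved in \cite{Horing}.

\begin{theorem}\label{SplitTangent}
Let $B$ be a compact K\"ahler manifold with $T_B=L\oplus\cN$, where $L$ is a
line bundle.
\begin{enumerate}
\item Either $L$ is tangent to the fibres of a $\bP^1$-bundle, or the
decomposition comes from a product decomposition of the universal cover.
\item If $B$ is projective and rationally connected, then it comes from a
product decomposition of $B$.
\end{enumerate}
\end{theorem}

\subsection{Vector fields with zeros}\label{SecFields}

Let $G$ be the linear part of $\Aut^0(X)$. For a variety this is the largest
connected linear algebraic subgroup. For a K\"ahler manifold it is the
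identity component of the kernel of the action on the Albanese torus; it is
a linear algebraic group acting meromorphically, \cite{Fujiki},
\cite{Lieberman}. In both cases the following facts hold.
\begin{itemize}
\item Stabilizers are algebraic subgroups, and orbits are Zariski open in
their closures, which are subvarieties. A vector field which vanishes at a
point of $U$ belongs to $\Lie G$.
\item A connected solvable algebraic subgroup of $G$ has a fixed point on
$\wt X$. The fixed locus of a unipotent subgroup on $\wt X$ is connected, by
Horrocks \cite{Horrocks} and, in the analytic case, Carrell and Sommese
\cite{CS}; see also \cite{Fujiki2}.
\item The action of a torus $\bT\subseteq G$ is linear in suitable
coordinates near a smooth fixed point. In particular
$\Lie\bT\otimes\cO_U\to T_U$ is injective at a general point.
\end{itemize}

Choose a subspace of $\HH^1(\wt X,\Omega_{\wt X})$ which maps isomorphically
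onto $V$. It defines an extension $\wt\cE$ of $T_{\wt X}$ by
$W\otimes\cO_{\wt X}$ whose restriction to $U$ is $\cE_V$.

\begin{lemma}\label{Extension}
Every $s\in\HH^0(U,\cE_V)$ with $\delta(s)\in\Lie G$ extends to a section of
$\wt\cE$.
\end{lemma}

\begin{proof}
Two lifts of $\theta=\delta(s)$ over $U$ differ by an element of $W$, so it
suffices to lift $\theta$ over $\wt X$. This is possible if contraction with
$\theta$ is the zero map
$\HH^1(\Omega_{\wt X})\to\HH^1(\cO_{\wt X})$. The field $\theta$ has a zero
on $\wt X$. Hence its contraction with any K\"ahler form is
$\bar\partial$-exact, see \cite{CL}. If $\wt X$ is K\"ahler we are done,
because the K\"ahler classes span $\HH^1(\Omega_{\wt X})$. A smooth complete
variety has a $G$-equivariant smooth projective modification,
\cite{Sumihiro}, with the same $\HH^1(\cO)$, and we apply the preceding
argument there.
\end{proof}

Vector fields vanishing along a divisor are familiar from the work of Mori
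and Sumihiro \cite{MS} and Wahl \cite{Wahl}. We need only an elementary
dichotomy.

\begin{lemma}\label{Dichotomy}
A non-zero vector field $\theta$ which vanishes along a prime divisor $P$ is
either a semisimple or a nilpotent element of $\Lie G$. In the first case it
spans the Lie algebra of a one-dimensional torus.
\end{lemma}

\begin{proof}
The smallest algebraic subgroup whose Lie algebra contains $\theta$ is
commutative and fixes $P$ pointwise. It is the product of a torus and a
unipotent group. Suppose that the torus is not trivial. It acts faithfully
on the normal line at a general point of $P$, so it has dimension one. In
suitable local coordinates $(x,y_2,\dots,y_n)$ we have $P=\{x=0\}$ and the
torus is generated by $x\partial_x$. The nilpotent part of $\theta$ commutes
with $x\partial_x$, so it has the form
$a(y)x\partial_x+\sum b_k(y)\partial_{y_k}$. It vanishes on $P$, which gives
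$b_k=0$. Its linear part at the points of $P$ is nilpotent, which gives
$a=0$.
\end{proof}

We say that a subbundle $\cF\subseteq T_U$ is \emph{tangent} to a prime
divisor $P$ if this is so at a general point of $P$. Then $d\log t$ is
regular on $\cF$ for every local equation $t$ of $P$. These restrictions
form a \v Cech cochain bounding the image of the cocycle of $c_1(P)$. Thus
\begin{equation}\label{Bott}
\cF\text{ is tangent to }P\ \Longrightarrow\
c_1(P)\text{ maps to zero in }\HH^1(U,\cF^\vee).
\end{equation}
This is a form of the partial connection argument of Baum and Bott, compare
\cite[Lemma 3.1]{Beauville}.

\subsection{Toric varieties and flat toric bundles}\label{SecToric}

Let $Z$ be a complete toric variety, smooth or projective, with torus $\bT$.
For a ray $\rho$ of its fan let $D_\rho$ be the invariant prime divisor and
$x_\rho$ the canonical section of $\cO(D_\rho)$. The Euler sequence of the
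smooth locus, \cite[Thm.~8.1.6]{CLS}, has middle term $\bigoplus\cO(-D_\rho)$
and class $c_1:\Cl Z\otimes\bC\to H_Z$. This map is injective, since the
middle term has no sections, and surjective, as one sees on a toric
resolution. So $H_Z=\Cl Z\otimes\bC$ and
$$\cE_{H_Z}=\bigoplus_\rho\cO(D_\rho),\qquad
H_Z^*\ni w\longmapsto\sum_\rho w(D_\rho)\,x_\rho .$$

Let $\{\rho,-\rho\}$ be a pair of opposite rays of the fan. The closure of a
general orbit of the corresponding one-parameter subgroup is a smooth
rational curve $C_{\pm\rho}$ in the smooth locus. It meets each of $D_\rho$
and $D_{-\rho}$ once, transversally, and meets no other invariant divisor.
For a set $\Pi$ of such pairs define
$$V_\Pi=\{\alpha\in H_Z:\ \alpha\cdot C_{\pm\rho}=0\text{ for all }
\{\rho,-\rho\}\in\Pi\}.$$
This subspace has codimension $|\Pi|$. The bundle $\cE_{V_\Pi}$ is the
quotient of $\cE_{H_Z}$ by the sections $x_\rho+x_{-\rho}$. Since $D_\rho$
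and $D_{-\rho}$ are disjoint, we get
\begin{equation}\label{ToricSplit}
\cE_{V_\Pi}\simeq\bigoplus_{\rho\notin\bigcup\Pi}\cO(D_\rho)\ \oplus
\bigoplus_{\{\rho,-\rho\}\in\Pi}\cO(D_\rho+D_{-\rho}).
\end{equation}
The decomposition and the sequence \eqref{DualEuler} are $\bT$-equivariant,
with the trivial action on $W$.

Now let $Z$ be smooth. Take a manifold $B$ with universal cover
$\widehat B$, and a homomorphism $\pi_1(B)\to\bT$. We call
$$\pi:X=(\widehat B\times Z)/\pi_1(B)\lra B$$
a \emph{flat toric bundle}. Here $T_X=T_{X/B}\oplus\pi^*T_B$, so
$\HH^1(X,\Omega_{X/B})$ is a direct summand of $\HH^1(X,\Omega_X)$. We have
$\pi_*\Omega_{X/B}=0$, and $R^1\pi_*\Omega_{X/B}=H_Z\otimes\cO_B$ because
$\bT$ acts trivially on $H_Z$. So restriction to a fibre identifies this
summand with $H_Z$. We denote the inverse map by
\begin{equation}\label{MapJ}
j:H_Z\stackrel{\sim}{\lra}\HH^1(X,\Omega_{X/B})\subseteq\HH^1(X,\Omega_X).
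\end{equation}
By \eqref{Bott} it sends $c_1(D_\rho)$ to the class of the divisor
$(\widehat B\times D_\rho)/\pi_1(B)$.

\section{Part II, results}

\subsection{The torus of a split Euler sequence}\label{SecTorus}

In this section $V\subseteq H_X$ is arbitrary and $\cE=\cE_V$. Fix a maximal
torus $\bT_{\max}\subseteq G$, and let $K$ be its maximal compact subgroup.

\begin{lemma}\label{Equivariant}
The action of $K$ lifts to the sequence \eqref{DualEuler}, trivially on $W$.
If $\cE$ splits, then it is a direct sum of $K$-invariant line subbundles.
\end{lemma}

\begin{proof}
As a smooth bundle, $\wt\cE$ is the sum of the trivial bundle with fibre $W$
and of $T_{\wt X}$. Its holomorphic structure is given by a
$\bar\partial$-closed $W$-valued $(1,1)$-form. By Hodge theory the connected
group $K$ acts trivially on $\HH^1(\Omega_{\wt X})$, so we may replace this
form by its average over $K$. This proves the first claim. If $X$ is
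algebraic, the elements of $K$ act algebraically by GAGA.

The group $K$ now acts on the finite dimensional algebra $\End\cE$. The
Zariski closure of its image is an algebraic torus $S$, which acts on the
connected linear algebraic group $A=\Aut\cE$. Take a maximal torus of
$A\rtimes S$ which contains $S$. It meets $A$ in a maximal torus $S'$ of
$A$, and $S'$ commutes with $K$. On the other hand, the diagonal torus of a
splitting of $\cE$ is its own centralizer in $A$. So it is maximal, and
hence conjugate to $S'$. The weight spaces of $S'$ in $\cE$ are therefore
line bundles, and $K$ preserves them.
\end{proof}

The next statement is the main step.

\begin{proposition}\label{Torus}
Suppose that $\cE$ splits. Then there are a torus $\bT\subseteq G$ and a
decomposition $\cE=\bigoplus_{i\in I}L_i\oplus\cN$, with line bundles $L_i$
and a split bundle $\cN$, such that the following hold.
\begin{enumerate}
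\item Every $L_i$, $i\in I$, has a non-zero section $s_i$ with
$\delta(s_i)\in\Lie\bT$, and the $\delta(s_i)$ span $\Lie\bT$.
\item $W\otimes\cO_U\subseteq\bigoplus_{i\in I}L_i$. Thus
$T_U=\cF\oplus\cN$, where $\cF=\delta(\bigoplus_{i\in I}L_i)$ and $\cN$ is
identified with $\delta(\cN)$.
\item Both summands of $T_U$ are $\bT$-invariant, $\rank\cF=\dim\bT$, and $V$
lies in the summand $\HH^1(U,\cF^\vee)$ of $\HH^1(U,\Omega_U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a $K$-invariant splitting $\cE=\bigoplus_{i=1}^{n+r}L_i$. We view
$w\in W$ as a section of $\cE$ and write $w=\sum w_i$, with
$w_i\in\HH^0(U,L_i)$. All $w_i$ are $K$-invariant.

If $L_i$ is trivial, the projection $\cE\to L_i$ is a section of $\cR_V$, and
$w_i=0$ by \eqref{NoSections}. So a non-zero $w_i$ vanishes along a divisor.
In particular it does not belong to $W$, and $\delta(w_i)$ is a non-zero
element of $\Lie G$, invariant under $K$. The centralizer of $\bT_{\max}$ in
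$G$ is a Cartan subgroup, so it equals $\bT_{\max}\times C$ with $C$
unipotent. By Lemma \ref{Dichotomy} the field $\delta(w_i)$ lies either in
$\Lie\bT_{\max}$ or in $\Lie C$.

We claim that the second case does not occur. Let $w'$ be the sum of the
non-zero $w_i$ of this kind. Since $\delta(w)=0$ and
$\Lie\bT_{\max}\cap\Lie C=0$, we get $\delta(w')=0$, that is, $w'\in W$.
Consider one term $w_i$ of $w'$, and extend it to $\wt X$ by Lemma
\ref{Extension}. The zero set of $\delta(w_i)$ in $\wt X$ is compact and
connected. On this set $w_i$ takes values in $W$, so it is constant there.
The constant is zero, because $w_i$ vanishes somewhere. Hence all terms of
$w'$ vanish at a fixed point of $C$, and so does $w'$. As $w'\in W$, it
follows that $w'=0$. Its terms lie in different summands of $\cE$, so there
are none. This proves the claim.

Let $I$ be the set of those $i$ for which $w_i\ne0$ for some $w\in W$, and
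let $s_i$ be one such $w_i$. By Lemma \ref{Dichotomy} each $\delta(s_i)$
generates a one-dimensional subtorus of $\bT_{\max}$. Let $\bT$ be the torus
generated by these subtori. Then (1) and (2) hold. The summands $\cF$ and
$\cN$ of $T_U$ are invariant under $K$, hence under $\bT_{\max}$. At a
general point $\cF$ is spanned by $\Lie\bT$, which gives its rank. Finally,
$\delta$ has a section over $\cN$, which means that $V$ has zero component
in $\HH^1(U,\cN^\vee)$.
\end{proof}

When $\cN=0$ we recover exactly the examples \eqref{ToricSplit}.

\begin{lemma}\label{ToricCase}
Let $\bT\subseteq G$ be a torus. Suppose that $\cE=\bigoplus_{i=1}^{n+r}L_i$
and that each line bundle $L_i$ has a non-zero section $s_i$ with
$\delta(s_i)\in\Lie\bT$. Then $X$ is a toric variety with torus $\bT$, and
$V=V_\Pi$ for a set $\Pi$ of pairs of opposite rays.
\end{lemma}

\begin{proof}
Let $D_i$ be the divisor of $s_i$. On $U\setminus\bigcup D_i$ the fields
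$\delta(s_i)$ generate the tangent bundle, so this set lies in an open orbit
of $\bT$. In the K\"ahler case it follows that $X$ is Moishezon, hence
projective, and that the action is algebraic. Thus $X$ is toric and its
reduced boundary is at most $\sum D_i$. Both divisors are anticanonical, so
they are equal. No $D_i$ is zero, because
$\HH^0(U,\cR_V)=\HH^0(U,\Omega_U)=0$.

The non-zero field $\delta(s_i)$ vanishes along $D_i$. So the rays of the
components of $D_i$ lie on the line $\bC\,\delta(s_i)$, and either
$D_i=D_\rho$ or $D_i=D_\rho+D_{-\rho}$. Let $\Pi$ be the set of pairs which
occur. The fan has $n+r+|\Pi|$ rays, so $\dim H_X=r+|\Pi|$ and
$\dim V_\Pi=r$.

If $D_i=D_\rho+D_{-\rho}$, then on the curve $C_{\pm\rho}$ the section $s_i$
and the tangent field $\delta(s_i)$ have the same two simple zeros. So
$\delta$ maps the restriction of $L_i$ isomorphically onto the tangent
bundle of this curve. Thus the pull-back of \eqref{DualEuler} to that
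tangent bundle has a section, which means that $V\cdot C_{\pm\rho}=0$. Hence
$V\subseteq V_\Pi$, and the dimensions agree.
\end{proof}

\subsection{Normal varieties and big classes}\label{SecBig}

A Weil divisor $M$ is \emph{big} if some multiple of it defines a birational
map. By Kodaira's lemma, applied on a resolution, for every Weil divisor $P$
there is then $m>0$ with $|mM-P|\neq\emptyset$.

\begin{theorem}\label{BigThm}
Let $X$ be a normal projective or a smooth complete complex variety. Suppose
that $V\subseteq H_X$ contains the class of a big Weil divisor. Then $\cR_V$
splits if and only if $X$ is toric and $V=H_X$. In this case
$V=\Cl X\otimes\bC$ and the summands are the sheaves $\cO(-D_\rho)$.
\end{theorem}

\begin{proof}
The ``if'' part and the last sentence follow from Section \ref{SecToric} and
the Krull--Schmidt theorem. Assume that $\cR_V$ splits, and let $M$ be big
with $c_1(M)\in V$. Take $\bT$, $\cF$ and $\cN$ from Proposition
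\ref{Torus}.

We first show that for every $\bT$-invariant prime divisor $Q$ at least one
of $\cF$, $\cN$ is tangent to $Q$. Let $z\in Q$ be a general point. If its
stabilizer is finite, then $\Lie\bT$ spans $\cF_z$, because
$\rank\cF=\dim\bT$; so $\cF$ is tangent to $Q$. Otherwise a one-dimensional
subtorus fixes $Q$ pointwise. The conormal line of $Q$ is then the only
non-trivial weight space in $\cF_z^\vee\oplus\cN_z^\vee$. So it lies in one
of the two summands, and it annihilates either $\cN_z$ or $\cF_z$.

Suppose that $\cN\ne0$. Then $\dim\bT<n$, so there is a non-constant
$\bT$-invariant rational function $f$. Let $P$ be a component of its
divisor. The form $d\log f$ vanishes on $\cF$, so $\cF$ is tangent to $P$.
Choose $m$ with $|mM-P|\ne\emptyset$. The torus acts on this linear system
and has a fixed point in it. We get a $\bT$-invariant effective divisor
$\Delta\sim mM$ which contains $P$.

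Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ collects the components to
which $\cF$ is tangent. Then $\Delta'\neq0$, and $\cN$ is tangent to all
components of $\Delta''$. By \eqref{Bott} and Proposition \ref{Torus}(3),
$$c_1(\Delta')\in\HH^1(U,\cN^\vee),\qquad
c_1(\Delta''),\ c_1(\Delta)\in\HH^1(U,\cF^\vee).$$
Therefore $c_1(\Delta')=0$. But $\Delta'$ has positive degree on some
complete curve in $U$. Indeed, we can take a general complete intersection
if $X$ is projective, and any irreducible curve which meets $\Delta'$
without lying in it if $X$ is smooth. This is a contradiction.

So $\cN=0$. By Lemma \ref{ToricCase} the variety $X$ is toric and $V=V_\Pi$.
Suppose that $\{\rho,-\rho\}\in\Pi$. Some multiple of $M$ is linearly
equivalent to an invariant effective divisor containing $D_\rho$, so
$M\cdot C_{\pm\rho}>0$. This contradicts $c_1(M)\in V_\Pi$. Hence $\Pi$ is
empty and $V=H_X$.
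\end{proof}

The space $H_X$ always contains the class of a big divisor. So a normal
projective variety is toric if and only if $\cR_X$ splits.

\subsection{The classification on manifolds}\label{SecClass}

\begin{theorem}\label{Classification}
Let $X$ be a smooth complete complex variety or a compact K\"ahler manifold,
and let $V\subseteq\HH^1(X,\Omega_X)$ be any subspace. The following
conditions are equivalent.
\begin{enumerate}
\item $\cR_V$ is a direct sum of line bundles.
\item $X$ is biholomorphic to a flat toric bundle, with fibre $Z$, over a
manifold $B$ whose tangent bundle is a direct sum of line bundles, and
$V=j(V_\Pi)$ for a set $\Pi$ of pairs of opposite rays in the fan of $Z$.
\end{enumerate}
Here $B$ or $Z$ may be a point.
\end{theorem}

\begin{proof}
Assume (2). The sequence \eqref{DualEuler} of $(Z,V_\Pi)$ and the
decomposition \eqref{ToricSplit} are $\bT$-equivariant. So they induce on
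$X$ an extension of $T_{X/B}$ by $V_\Pi^*\otimes\cO_X$ whose middle term
splits. Its class lies in $V_\Pi^*\otimes\HH^1(X,\Omega_{X/B})$ and
restricts on $Z$ to the inclusion of $V_\Pi$, so it is the restriction of
$j$ to $V_\Pi$. Adding $\pi^*T_B$ to the middle and right terms, we obtain
the sequence \eqref{DualEuler} of $(X,V)$. This proves (1).

Assume (1), and take $\bT$, $\cF$ and $\cN$ from Proposition \ref{Torus}.
Put $d=\dim\bT$. The subbundle $\cF$ is generically spanned by commuting
vector fields, so it defines a regular foliation. The closure of an orbit of
dimension $d$ is a $d$-dimensional irreducible subvariety invariant under
this foliation, so it is a leaf. It is a smooth complete toric variety (as in
Lemma \ref{ToricCase}), and in particular it is simply connected.

Choose a fixed point of $\bT$ in such a leaf, and let $B$ be the component
of the fixed locus through it. It is a compact submanifold of $X$. The
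weights of $\bT$ on $\cF_b$ do not depend on $b\in B$, so they are linearly
independent for all $b$. Local first integrals of $\cF$ are annihilated by
$\Lie\bT$, so $\bT$ acts trivially on $\cN_b\simeq T_{X,b}/\cF_b$. It follows
that $T_B=\cN|_B$. Thus $T_B$ splits, and $B$ is transversal to the
foliation. Moreover, by the independence of the weights, every leaf which
meets $B$ contains an orbit of dimension $d$. So it is compact and simply
connected.

By Reeb's stability theorem, the leaf through $b\in B$ has a saturated
neighbourhood in which the foliation is given by a proper submersion onto a
neighbourhood of $b$ in $B$ (Reeb stability is used similarly in
\cite{Horing}). The union of the leaves meeting $B$ is therefore open and
compact, so it is all of $X$. Hence $\cF=T_{X/B'}$ for a proper submersion
$X\to B'$ with toric fibres.

The complement $\cN$ is a $\bT$-invariant holomorphic connection for this
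submersion. Lift the coordinate vector fields of a chart of $B'$ to $\cN$
and compose their flows. This gives $\bT$-equivariant local
trivializations. In particular $\bT$ acts faithfully on the fibre $Z$. The
equivariant automorphisms of $Z$ are the elements of $\bT$, so
$X=Y\times^{\bT}Z$, where the union $Y$ of the open orbits of the fibres is
a principal $\bT$-bundle over $B'$. The fixed locus in $X$ is then a
disjoint union of sections, and so $B'\simeq B$.

On $Y$ the bundle $\cN$ is a holomorphic principal connection. Its curvature,
evaluated on a character of $\bT$, is a holomorphic $2$-form on $B$ which
represents a multiple of the first Chern class of a holomorphic line bundle.
By the Hodge decomposition this form is zero. So $X$ is a flat toric bundle
with horizontal distribution $\cN$.

By Proposition \ref{Torus}(3) and \eqref{MapJ} we have $V=j(V_Z)$ for a
subspace $V_Z\subseteq H_Z$. The bundle $\cE_{V_Z}$ is the preimage of $T_Z$
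in $\cE_V|_Z$, that is, $\bigoplus_{i\in I}L_i|_Z$. Lemma \ref{ToricCase},
applied to the sections $s_i|_Z$, gives $V_Z=V_\Pi$.
\end{proof}

\begin{corollary}\label{Kaehler}
Let $X$ be a compact K\"ahler manifold and let $V$ contain a K\"ahler class.
Then $\cR_V$ splits if and only if $X$ is toric and $V=\HH^1(X,\Omega_X)$.
\end{corollary}

\begin{proof}
The classes in $j(V_\Pi)$ vanish on the curves $C_{\pm\rho}$, for
$\{\rho,-\rho\}\in\Pi$, and on the horizontal section of $X\to B$ given by a
fixed point of $Z$. So $\Pi$ is empty and $B$ is a point.
\end{proof}

\begin{corollary}\label{SimplyConnected}
A simply connected compact K\"ahler manifold $X$ is toric if and only if
there is an exact sequence
$0\to\cO_X^{\oplus m}\to\bigoplus L_i\to T_X\to0$ with line bundles $L_i$.
\end{corollary}

\begin{proof}
The class of such a sequence is a linear map $\bC^m\to\HH^1(X,\Omega_X)$.
If $V$ is its image, then the middle term is the sum of $\cE_V$ and a
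trivial bundle, so $\cE_V$ splits. By Theorem \ref{Classification} we have
$X=B\times Z$, where $Z$ is toric, $B$ is simply connected and $T_B$ splits.

We show by induction on the dimension that $B$ is a product of projective
lines. In both cases of Theorem \ref{SplitTangent}(1), the first summand of
$T_B$ is tangent to the fibres of a $\bP^1$-bundle $B\to B_1$. The manifold
$B_1$ is K\"ahler and simply connected. The sum of the other summands is the
pull-back of $T_{B_1}$. So they are trivial on the fibres and descend to a
splitting of $T_{B_1}$. By induction $B_1$ is a product of lines. Hence $B$
is projective and rationally connected, and $B\simeq\bP^1\times B_1$ by
Theorem \ref{SplitTangent}(2).
\end{proof}

Smoothness is needed here. The quotient of $\bP^1\times\bP^1$ by the
diagonal action of the icosahedral group $A_5$ is simply connected, and its
tangent sheaf splits. It is not toric, because the fundamental group of its
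smooth locus is $A_5$.

\subsection{Positive characteristic}\label{SecCharP}

From now on $X$ is a smooth projective variety over an algebraically closed
field $k$ of characteristic $p>0$, and $H_X=\HH^1(X,\Omega_X)$. The
definition of $\cR_V$ and the property \eqref{NoSections} are unchanged. The
map $c_1:\Pic X\to H_X$ factors through the finite group $\Pic X/p\Pic X$.
So the injectivity of $c_1$ in Theorem \ref{KWThm} has to be read modulo
$p$.

\begin{theorem}\label{CharPThm}
Let $\Lambda\subseteq\Pic X$ be a subgroup containing an ample class, such
that $c_1:\Lambda/p\Lambda\to H_X$ is injective, and let
$V\supseteq c_1(\Lambda)$. If $\cR_V\simeq\bigoplus L_i^{-1}$ with all
$L_i\in\Lambda$, then $X$ is toric, $\Lambda=\Pic X$ and $V=H_X$.
\end{theorem}

We begin, as in \cite[Sect.~2.3]{KW}, with Euler's formula. It now says
nothing about sections whose degree is divisible by $p$, and Steps 2 and 3
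make up for this.

\begin{proof}
Let $V_0\subseteq V$ be the $k$-span of $c_1(\Lambda)$ and put
$q=\dim_{\bF_p}\Lambda/p\Lambda$, so that $\dim V_0\le q$. For $M\in\Lambda$
the first jet sequence of $M$ maps to the sequence \eqref{Euler} of $V_0$,
twisted by $M$; see \cite[Sect.~2.2]{KW}. This gives a $k$-linear map of
sheaves
$$d:M\lra\cR_{V_0}\otimes M\subseteq\cR_V\otimes M$$
such that $d(gf)=g\,df+dg\otimes f$ for functions $g$, and such that $df$
maps to $c_1(M)\otimes f$. These properties determine $d$ up to a global
$1$-form. For $f\in\HH^0(M)$ let $\partial_if\in\HH^0(M\otimes L_i^{-1})$ be
the components of $df$.

Choose $w\in W$ which is non-zero on the finitely many non-zero elements of
$c_1(\Lambda)$. Write $w=\sum x_i$ with $x_i\in\HH^0(L_i)$. By
\eqref{NoSections}, $x_i=0$ if $L_i$ is trivial. Contracting $df$ with $w$
we get
\begin{equation}\label{EulerFormula}
w(c_1(M))\,f=\sum_i x_i\,\partial_if .
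\end{equation}
Degrees will be taken with respect to a fixed polarization. A non-trivial
line bundle with a non-zero section has positive degree.

\smallskip\noindent\emph{Step 1: sections with independent differentials.}
For $M\in\Lambda\setminus p\Lambda$ let $Q_M$ be the quotient of $\HH^0(M)$
by the span of the products of sections of two non-trivial members of
$\Lambda$. We identify isomorphic line bundles, and put
$I_M=\{i:L_i=M\}$. By \eqref{EulerFormula} the $x_i$ with $i\in I_M$ span
$Q_M$. Choose $J_M\subseteq I_M$ which indexes a basis, and let
$J=\bigcup J_M$.

For $j\in J_M$ we have, in $Q_M$,
$$w(c_1(M))\,x_j=\sum_{i\in I_M}(\partial_ix_j)\,x_i,
\qquad\partial_ix_j\in k .$$
So the matrix $(\partial_ix_j)_{i\in I_M,\,j\in J_M}$ has a left inverse.
Together these left inverses give a map
$\cR_V\to\bigoplus_{j\in J}L_j^{-1}$. Its composition with
\begin{equation}\label{dx}
(dx_j)_{j\in J}:\ \bigoplus_{j\in J}L_j^{-1}\lra\cR_{V_0}\subseteq\cR_V
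\end{equation}
is unipotent, because a non-zero map between non-isomorphic line bundles
raises the degree. So \eqref{dx} is the inclusion of a direct summand of
$\cR_V$, and $|J|\le n+\dim V_0\le n+q$.

\smallskip\noindent\emph{Step 2: the differentials form a basis.}
For $z\in X$ let $\Lambda_z$ be the group generated by $p\Lambda$ and by the
$L_j$, $j\in J$, with $x_j(z)\ne0$. Suppose that $M\in\Lambda$ has a section
which does not vanish at $z$. Then $M\in\Lambda_z$, by the definition of $J$
and induction on the degree. The very ample members generate $\Lambda$, so
$\Lambda_z=\Lambda$. In particular at least $q$ of the $x_j$, $j\in J$, are
non-zero at $z$.

Let $D_j$ be the divisor of $x_j$. Choose $z$ such that
$J_0=\{j\in J:z\in D_j\}$ is maximal, and let $Y=\bigcap_{j\in J_0}D_j$. By
maximality the $x_j$ with $j\in J\setminus J_0$ have no zeros on $Y$, so the
corresponding $L_j$ are trivial on $Y$. These $L_j$ generate
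$\Lambda/p\Lambda$. Hence, modulo numerical equivalence, they generate a
subgroup of finite index in $\Lambda$. So an ample class is numerically
trivial on $Y$. Thus $Y$ is finite, $|J_0|\ge n$, and $|J|\ge n+q$.

It follows that $|J|=n+q$ and that \eqref{dx} is an isomorphism onto
$\cR_{V_0}$. A complement of $\cR_{V_0}$ in $\cR_V$ maps isomorphically onto
$(V/V_0)\otimes\cO_X$, so $V=V_0$ by \eqref{NoSections}. At a point of $D_j$
the value of $dx_j$ is the differential of a local equation of $D_j$. Hence
$D=\sum_{j\in J}D_j$ is reduced, with normal crossings. Also $D\sim-K_X$.

Finally $\HH^0(\Omega_X)\subseteq\bigoplus_J\HH^0(L_j^{-1})=0$. So the maps
$d$ are unique, and therefore they satisfy the Leibniz rule for products of
sections. The group $\Pic X$ has no $p$-torsion, as this embeds in
$\HH^0(\Omega_X)$. It is finitely generated, as the $1$-forms of the
Albanese variety embed there too, \cite{Igusa}. Hence $\Lambda$ has rank $q$.

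\smallskip\noindent\emph{Step 3: every section is a polynomial.}
For $a\in\bZ^J$ we write $L^a=\bigotimes L_j^{a_j}$ and
$x^a=\prod x_j^{a_j}$. Let $\Xi$ be the kernel of the map $\bZ^J\to\Lambda$,
$a\mapsto L^a$. It has rank $n$, and $\bZ^J/\Xi$ has no $p$-torsion. So a
basis $m_1,\dots,m_n$ of $\Xi$ is linearly independent modulo $p$. The
monomials $t_\nu=x^{m_\nu}$ are rational functions, defined up to scalars.
The forms $d\log t_\nu=\sum_jm_{\nu j}\,dx_j/x_j$ are linearly independent
over $k(X)$. Thus $t_1,\dots,t_n$ is a $p$-basis: the monomials in the
$t_\nu$ with exponents between $0$ and $p-1$ form a basis of $k(X)$ over
$k(X)^p$.

Let $M\in\Lambda$ and $f\in\HH^0(M)$. We can write $M=L^a\otimes M_1^p$ with
$M_1\in\Lambda$. Then $f=x^ag^ph$, where $g$ is a rational section of $M_1$
and $h\in k(X)$. Expand $h$ in the $p$-basis and reduce the exponents of the
$x_j$ modulo $p$. We get
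$$f=\sum_b x^b\,g_b^{\,p},$$
where the $b\in\{0,\dots,p-1\}^J$ are distinct, and $g_b$ is a rational
section of some $M_b\in\Lambda$ with $M=L^b\otimes M_b^p$.

Consider the operator which sends a rational section $u$ of $M$ to $x_j$
times the coefficient of $dx_j$ in $du$. It preserves $\HH^0(M)$, and it
multiplies $x^bg_b^p$ by $b_j$. The systems of eigenvalues are distinct, so
each term $x^bg_b^p$ is regular. Since $D$ is reduced and $b_j<p$, each
$g_b$ is regular. Moreover $\deg M_b\le(\deg M)/p$. By induction on the
degree, $\HH^0(M)$ is spanned by monomials in the $x_j$.

\smallskip\noindent\emph{Step 4: the torus.}
Embed $X$ in a projective space by a monomial basis of the sections of a
very ample member of $\Lambda$. The ratios of these monomials are monomials
in $t_1,\dots,t_n$. So, after rescaling the coordinates, $X\setminus D$ lies
in a subtorus of dimension at most $n$ of the torus of the projective space.
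Hence $X$ is the closure of this subtorus, and it is toric. Its boundary is
contained in $D$, and equals $D$ because $D\sim-K_X$. Every character of the
torus is a monomial in the $x_j$, so it has the same order along all
components of a given $D_j$. Distinct rays have distinct primitive
generators, so each $D_j$ is irreducible. Therefore $\Lambda=\Pic X$ and
$V=H_X$.
\end{proof}

In contrast with Theorem \ref{BigThm}, the condition $L_i\in\Lambda$ cannot
be omitted. Take $X=\bP^1\times C$ with $C$ a curve of positive genus. Let
$\Lambda$ be generated by a line bundle of bidegree $(1,p)$, and let $V$ be
spanned by its class, which is that of $\cO_{\bP^1}(1)$. Then $\cR_V$ is the
sum of the pull-backs of $\cO_{\bP^1}(-1)^{\oplus2}$ and $\Omega_C$.

\begin{corollary}\label{CharPCor}
Suppose that Frobenius acts injectively on $\HH^2(X,\cO_X)$; for instance,
this group is zero or $X$ is Frobenius split. Then $X$ is toric if and only
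if $\cR_X$ splits.
\end{corollary}

\begin{proof}
The Euler sequence of a smooth toric variety exists in every characteristic.
For the converse we apply Theorem \ref{CharPThm} to $\Lambda=\Pic X$. We
must check that $c_1$ has kernel $p\Pic X$.

Let $\cB=d\cO_X\subset\Omega_X$. The sequence
$0\to\cO_X\to\cO_X\to\cB\to0$, whose first map is Frobenius, and our
hypothesis give $h^0(\cB)=h^1(\cB)$. Hence
$h^0(\Omega_X/\cB)\le h^0(\Omega_X)$. Consider
$\Phi=C^{-1}-1:\Omega_X\to\Omega_X/\cB$, where $C^{-1}$ is the inverse
Cartier operator. By Cartier's theorem its kernel is the sheaf
$d\log\cO_X^*\simeq\cO_X^*/(\cO_X^*)^p$, see \cite[Ch.~0, Sect.~2]{Illusie}.
On global sections $\Phi$ is a homomorphism of vector groups whose kernel is
the finite group $(\Pic X)[p]$. By the inequality above it is surjective.

Let $(g_{ab})$ be the cocycle of a line bundle with $c_1=0$, so that
$d\log g_{ab}=\omega_b-\omega_a$ for local forms $\omega_a$. The
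$\Phi(\omega_a)$ glue to a global section. After subtracting a global form
from the $\omega_a$ we may assume that $\Phi(\omega_a)=0$. On a finer
covering we then have $\omega_a=d\log u_a$. The cocycle $g_{ab}u_a/u_b$ has
zero differential, so it is the $p$-th power of a cocycle.
\end{proof}

\subsection{A counterexample in every positive characteristic}

Over $\bC$ the splitting of $\cR_X$ characterizes toric varieties with no
further hypothesis. We show that this is false over $k$. The construction
combines two known devices: abelian varieties with an automorphism whose
tangent representation cannot occur in characteristic zero, compare
\cite{Katsura} and \cite{CCO}, and the free actions used for flat manifolds
with $b_1=0$, compare \cite{HS}.

\begin{theorem}\label{Counterexample}
For every prime $p$ there is a smooth projective variety $X$ over $k$, of
positive dimension and with numerically trivial canonical class, such that
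$\Omega_X$ splits and $\HH^1(X,\Omega_X)=\HH^1(X,\cO_X)=0$. Thus
$\cR_X=\Omega_X$ splits, but $X$ is not toric.
\end{theorem}

\begin{proof}
Let $\ell$ be an odd prime dividing $p^2+1$. The orbits of multiplication by
$p$ on $\bF_\ell^*$ have the form $\{a,pa,-a,-pa\}$. So there is a partition
$\bF_\ell^*=\Sigma\sqcup\Sigma'$ with $\Sigma=-\Sigma$ and $\Sigma'=p\Sigma$.
Fix a primitive $\ell$-th root of unity $\varepsilon\in k$. We say that the
eigenvalue $\varepsilon^a$ has exponent $a$.

Let $E$ be a supersingular elliptic curve and put
$A_0=E\otimes_\bZ\bZ[\zeta_\ell]\simeq E^{\ell-1}$. Multiplication by
$\zeta_\ell$ is an automorphism $\sigma$ of $A_0$. On $\Lie A_0$ each
exponent $a\in\bF_\ell^*$ occurs once. Let $\mathfrak h$ be the sum of the
eigenlines with $a\in\Sigma$. The $p$-th power map on $\Lie A_0$ is zero, so
$\mathfrak h$ is the Lie algebra of a $\sigma$-invariant subgroup scheme of
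height one. Let $A$ be the quotient of $A_0$ by this subgroup. The
factorization $A_0\to A\to A_0^{(p)}$ of Frobenius gives an equivariant exact
sequence
$$0\lra\mathfrak h\lra\Lie A_0\lra\Lie A\lra\mathfrak h^{(p)}\lra0 .$$
The exponents on the Frobenius twist $\mathfrak h^{(p)}$ form the set
$p\Sigma=\Sigma'$. So the exponents of $\sigma^*$ on $\HH^0(A,\Omega_A)$ are
the elements of $\Sigma'$, each taken twice.

The characteristic polynomial of $\sigma^*$ on $\HH^1_{\rm cris}(A)$ is the
same as for $A_0$, namely the square of the $\ell$-th cyclotomic polynomial.
So every non-zero exponent occurs twice on $\HH^1_{\rm dR}(A)$. By the Hodge
filtration, all exponents on $\HH^1(A,\cO_A)$ lie in $\Sigma$.

The isogeny $1-\sigma$ of $A$ has degree $\ell^2$ and divides $\ell$. So
$\sigma$ fixes a point $t\in A$ of order $\ell$. Let $\Gamma=\bF_\ell^2$. For
each of the $\ell+1$ lines $\lambda\subset\Gamma$ choose a basis
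$\psi_\lambda,\psi'_\lambda$ of $\Hom(\Gamma,\bF_\ell)$ with
$\ker\psi_\lambda=\lambda$. Let $\gamma\in\Gamma$ act on a copy $A_\lambda$
of $A$ by
$$z\longmapsto\sigma^{\psi_\lambda(\gamma)}z+\psi'_\lambda(\gamma)\,t .$$
Each $\gamma\neq0$ acts on one of the $A_\lambda$ as a non-trivial
translation. So $\Gamma$ acts freely on $Y=\prod_\lambda A_\lambda$. The
quotient $X=Y/\Gamma$ is smooth and projective, with $K_X\equiv0$. The
representation $\HH^0(Y,\Omega_Y)$ is a sum of characters, so $\Omega_X$
splits.

Since $p$ does not divide $|\Gamma|$, we have
$$\HH^1(X,\cO_X)=\HH^1(Y,\cO_Y)^\Gamma,\qquad
\HH^1(X,\Omega_X)=\bigl(\HH^0(Y,\Omega_Y)\otimes\HH^1(Y,\cO_Y)\bigr)^\Gamma .$$
The characters of $\Gamma$ on $\HH^0(Y,\Omega_Y)$ are $a\psi_\lambda$ with
$a\in\Sigma'$, and those on $\HH^1(Y,\cO_Y)$ are $b\psi_\mu$ with
$b\in\Sigma$. None of the latter is trivial. An equality
$a\psi_\lambda+b\psi_\mu=0$ would force $\lambda=\mu$ and $a=-b\in\Sigma$,
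which is impossible. So both groups vanish.
\end{proof}

\end{document}
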